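\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notata}{Notation and conventions}

\newcommand\ol{\mathfrak{O}}
\newcommand\bv{\mathbf{V}}
\newcommand\bff{\mathbf{f}}
\newcommand\lan{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\car{Cart}
\DeclareMathOperator\ke{Ker}
\DeclareMathOperator\cok{Coker}
\DeclareMathOperator\lie{Lie}
\DeclareMathOperator\cl{Cl}
\DeclareMathOperator\homm{Hom}
\DeclareMathOperator\len{length}

\begin{document}
\title{Finite flat local group schemes over complete discrete valuation
rings: a short proof of the classification by Cartier modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

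\begin{abstract}
Bondarko determined which Cartier modules come from finite flat
commutative local group schemes over a mixed characteristic complete
discrete valuation ring. He also found the least dimension of a finite
height formal group that contains such a scheme. We give a short proof
of his classification theorem, for all $p$, all ramification indices and
all residue fields, using only classical Cartier theory. We show that a
module satisfying his conditions becomes $\bv$-torsion over the algebraic
closure of the residue field. This produces the required isogeny of
formal groups, and one exchange of basis vectors over a skew field gives
these groups finite height.
\end{abstract}

\section*{Introduction}

In \cite{oo} Oort attached a module $C(S)$ over the Cartier ring to a
finite flat commutative local group scheme $S$. The main theorem of
Bondarko's paper \cite{B} (Theorem 2.1.1 there, and Theorem \ref{main}
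below) deals with this construction over a mixed characteristic complete
discrete valuation ring. It describes the modules that occur, computes
the least dimension of a finite height formal group containing $S$, and
recognizes the kernels of $[p^r]$. Here we give a simpler proof of all
three assertions.

The difficult step is to present a given module as a quotient of the
Cartier module of a formal group that has both finite height and a
prescribed dimension. We keep two ideas from \cite{B}: the formal group
is defined by structure equations read off from the module, and
finiteness of its height is detected by the rank of a matrix over a skew
field of twisted Laurent series. The argument differs from that of
\cite{B} in the following respects.

1. The structure equations of \cite{B} have Teichm\"uller coefficients.
Such expressions are not closed under addition. Three technical lemmas
(\cite[\S1.2]{B}) are needed to handle them, after which the rank is
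maximized by contradiction. We allow Witt vector coefficients, as in
\cite[4.39]{z}. Relations can then simply be added to the equations, and
it is enough to complete a linearly independent family to a basis.

2. In \cite{B} the group scheme is found by bounding the exponent of the
module with the help of logarithms, and then applying the correspondence
between closed submodules and closed subgroup schemes proved in
\cite{B1}. We need neither step. The group scheme is the kernel of a
homomorphism given by the construction, and one lemma shows that both this
homomorphism and $[p]$ are isogenies.

3. We pass to the algebraic closure of the residue field by a tensor
product (Lemma \ref{tors}), so imperfect residue fields cause no extra
work.

Recently Kothari and Mundinger \cite{km} classified finite locally free
commutative group schemes with connected fibres over any $p$-nilpotent
ring, by objects of the derived category of Cartier modules. Their
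condition that the derived $\bv$-divided module vanish plays the role
that being $\bv$-torsion plays here. Their classification theorem does
not address finite height or the least dimension, and we do not use it.
They also point out that Oort's functor need not be fully faithful over
non-reduced rings. We take only the definition of $C(S)$ from \cite{oo},
and check directly that over our base it determines $S$.

Section 1 contains the classical results that we quote and four short
auxiliary statements. These are of a standard kind: Lemma \ref{isog}
belongs to the classical theory of isogenies (cf.\ \cite[Ch.~V]{z}), and
Proposition \ref{scha} is a form of Schanuel's lemma. The classification
is proved in section 2. In section 3 we restate its last two parts in
terms of tangent spaces. The reduction criteria for Abelian varieties in
\cite{B} are proved there independently of the classification, and we do
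not treat them.

\begin{notata}
Let $\ol$ be a complete discrete valuation ring with uniformizer $\pi$,
fraction field $L$ of characteristic $0$, and residue field $k$ of
characteristic $p>0$. Let $\kappa$ be an algebraic closure of $k$. The
letter $Q$ stands for any of the rings $\ol$, $k$, $\kappa$.

Formal groups are commutative, smooth and finite-dimensional; that is,
they are given by formal group laws. Group schemes over $\ol$ are finite,
flat and commutative, and embeddings are closed.

For a finitely generated $\ol$-module $T$ we put $\dim T=\dim_k T/\pi T$.
This is the least number of generators of $T$, and also the number of its
indecomposable summands.
\end{notata}

\section{Cartier modules and isogenies}

\subsection{The Cartier ring; classical results}

The elements of the $p$-typical Cartier ring $\car(Q)$ are uniquely
written as series $\sum_{r,s\ge0}\bv^r\lan a_{rs}\ra\bff^s$, with
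$a_{rs}\in Q$ and finitely many non-zero terms for each $r$. The ring is
functorial in $Q$ and $\bv$-adically complete, and
\begin{gather*}
\bff\bv=p,\qquad \lan a\ra\bv=\bv\lan a^p\ra,\qquad
\bff\lan a\ra=\lan a^p\ra\bff,\qquad \lan a\ra\lan b\ra=\lan ab\ra,\\
\lan a\ra+\lan b\ra-\lan a+b\ra\in\bv\car(Q)\bff .
\end{gather*}
The series $\sum\bv^n\lan a_n\ra\bff^n$ form a subring, the ring $W(Q)$
of Witt vectors. We put
$$\Lambda=\Bigl\{\sum_{n\ge0}\bv^nw_n:\ w_n\in W(Q)\Bigr\}.$$
This is an \emph{additive subgroup} of $\car(Q)$. We write $\car$ for
$\car(\ol)$.

For a left $\car(Q)$-module $M$ the \emph{tangent space} $TM=M/\bv M$ is
a $Q$-module, with $a$ acting as $\lan a\ra$. We call $M$ \emph{reduced}
if $\bv$ is injective on $M$ and $M=\varprojlim M/\bv^nM$. We call $M$
\emph{$\bv$-torsion} if each of its elements is killed by a power of
$\bv$.

Let $C(G)$ be the module of $p$-typical curves of a formal group $G/Q$.
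We quote the following from \cite[Ch.~IV]{z}; see in particular 4.23,
4.39, 4.43 and 4.45 there.

\begin{theo}[Cartier theory]\label{cart}
1. The functor $C$ is an equivalence between formal groups over $Q$ and
reduced modules whose tangent space is free of finite rank. There is a
natural isomorphism $TC(G)=\lie G$.

2. The group $G(tQ[[t]])$ of all curves is naturally a product of copies
of $C(G)$.

3. For $Q\to Q'$ we have
$C(G_{Q'})=\car(Q')\otimes_{\car(Q)}C(G)$, naturally in $G$.

4. Let $e_1,\dots,e_m$ be the standard basis of $\car(Q)^m$, and let
$\alpha_1,\dots,\alpha_m\in\Lambda^m$. Then
$\car(Q)^m/\sum_i\car(Q)(\bff e_i-\alpha_i)$ is reduced, and the classes
of the $e_i$ form a basis of its tangent space.
\end{theo}

In $\car(\kappa)$ we also have
\begin{equation}\label{perf}
\bv\bff=p,\qquad \xi\bv=\bv\sigma(\xi),\qquad \bff\xi=\sigma(\xi)\bff
\qquad(\xi\in\car(\kappa)),
\end{equation}
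where $\sigma$ is the automorphism induced by the Frobenius of $\kappa$.
Hence in any $\car(\kappa)$-module the elements killed by a power of
$\bv$ form a submodule.

\subsection{Closed submodules}

We follow the terminology of \cite{B1} and \cite{B}.

\begin{defi}
A submodule $N\subset P$ is \emph{closed} if $\bv$ is injective on $P/N$.
For a subset $X\subset P$, the smallest closed submodule containing $X$
is denoted by $\cl_P(X)$.
\end{defi}

Thus the kernel of a homomorphism is closed whenever $\bv$ is injective
on the target.

\begin{lem}\label{gen}
Suppose that $\bigcap_n\bv^nM=0$ and that the classes of
$x_1,\dots,x_m\in M$ generate $TM$. Then $M=\sum_j\Lambda x_j$, and $M$
is $\bv$-adically complete.
\end{lem}

\begin{proof}
Any $x\in M$ can be written as $\sum_j\lan a_{j0}\ra x_j+\bv x'$.
Iterating, we find $a_{jn}\in Q$ such that
$x-\sum_j(\sum_n\bv^n\lan a_{jn}\ra)x_j$ lies in every $\bv^rM$, and so
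is zero. For completeness, note that a series $\sum_n\bv^ny_n$ with
$y_n=\sum_j\xi_{nj}x_j$ converges to $\sum_j(\sum_n\bv^n\xi_{nj})x_j$.
\end{proof}

\begin{lem}\label{clo}
Let $P$ be a reduced module with $TP$ finitely generated.

1. If $N\subset P$ is closed, then $N$ and $P/N$ are reduced, and the
sequence $0\to TN\to TP\to T(P/N)\to0$ is exact.

2. If $N$ is reduced and $\varphi:N\to P$ is injective on tangent spaces,
then $\varphi$ is injective and its image is closed.
\end{lem}

\begin{proof}
For any submodule $N\subset P$ the snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\to\ke(\bv|_{P/N})\to TN\to TP\to T(P/N)\to0 .
\end{equation}

1. The first term of (\ref{snake}) vanishes. Since $Q$ is noetherian,
$TN$ is finitely generated, so $N$ is reduced by Lemma \ref{gen}. As
$N\cap\bv^nP=\bv^nN$, the group $N$ is complete in the topology induced
from $P$. Hence $\bigcap_n(N+\bv^nP)=N$, and Lemma \ref{gen} applies to
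$P/N$.

2. If $\varphi(x)=0$, then $x=\bv x'$, and $\varphi(x')=0$ because $\bv$
is injective on $P$. So $\ke\varphi\subset\bigcap_n\bv^nN=0$. The image
is closed by (\ref{snake}).
\end{proof}

Submodules of finite free $Q$-modules are free. So by Theorem \ref{cart},
every closed submodule of $C(G)$ is the Cartier module of a formal group.

\subsection{Isogenies}

Let $u:F\to G$ be a homomorphism of $m$-dimensional formal groups over
$Q$. It is an \emph{isogeny} if the coordinate ring of $F$ is finite over
that of $G$. By Nakayama's lemma for complete rings, this holds if and
only if $\ke u_\kappa$ is finite. The coordinate ring of $F$ is then free
over that of $G$, since both are regular local rings of the same
dimension. A formal group has \emph{finite height} if $[p]$ is an
isogeny.

\begin{lem}\label{isog}
Let $u:F\to G$ be a homomorphism of $m$-dimensional formal groups over
$\kappa$. If $\cok C(u)$ is $\bv$-torsion, then $u$ is an isogeny.
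\end{lem}

\begin{proof}
Let $N$ and $I$ be the kernel and the image of $C(u)$. The module $C(G)$
is finitely generated, so (\ref{perf}) gives $\bv^nC(G)\subset I$ for
some $n$. Since $N$ is closed, $I$ is reduced, and $TI$ has dimension
$d=m-\dim_\kappa TN$. For $j\ge n$ we have
$\bv^jI\subset\bv^jC(G)\subset\bv^nC(G)\subset I$. Counting lengths over
$W(\kappa)$, we get
$$dj=\len(I/\bv^jI)\ \ge\ \len\bigl(\bv^nC(G)/\bv^jC(G)\bigr)=m(j-n).$$
Letting $j$ grow gives $d=m$. Hence $TN=0$, and so $N=0$. By part 2 of
Theorem \ref{cart}, $u$ kills no non-zero curve.

If $\ke u$ were not finite, its coordinate ring would have a quotient
that is a one-dimensional domain. The normalization of this quotient is
isomorphic to $\kappa[[t]]$, and would give a non-zero curve killed by
$u$.
\end{proof}

\subsection{The module attached to a group scheme}\label{oort}

Let $u:F\to G$ be an isogeny over $\ol$. Then $\ke u$ is a local group
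scheme. Its generic fibre is \'etale, since $L$ has characteristic $0$;
hence $\lie u$ is injective. By Lemma \ref{clo}, $C(u)$ is injective,
$\cok C(u)$ is reduced, and
\begin{equation}\label{tan}
T(\cok C(u))=\cok(\lie u).
\end{equation}

Oort's definition \cite{oo} is as follows. Every local group scheme $S$
is the kernel of an isogeny $u$ of finite height formal groups, and the
module $C(S)=\cok C(u)$ does not depend on the choice of $u$. The next
statement shows that $C(S)$ determines $S$.

\begin{pr}\label{scha}
Let $u:F\to G$ and $u':F'\to G'$ be isogenies over $\ol$. If
$\cok C(u)\cong\cok C(u')$, then $\ke u\cong\ke u'$.
\end{pr}

\begin{proof}
Identify both cokernels with $M$. The kernel of the difference map
$C(G)\oplus C(G')\to M$ is closed, so it equals $C(H)$ for a formal group
$H$. It contains $C(F)\oplus C(F')$, which gives a homomorphism
$v:F\times F'\to H$. The first projection gives $q:H\to G$ with
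$q(v(x,x'))=u(x)$.

The sequence $0\to C(F')\to C(H)\to C(G)\to0$ is exact, and stays exact
on tangent spaces. So $\ke q$ is a formal group by the implicit function
theorem. The map $v(0,\cdot):F'\to\ke q$ is an isomorphism, because it is
one on Lie algebras.

Let $x$ be a point of $F$ with values in a complete noetherian local
$\ol$-algebra. By the above, the equation $v(0,x')=-v(x,0)$ has a
solution $x'$ exactly when $u(x)=0$, and the solution is then unique.
Thus the projection $\ke v\to\ke u$ is an isomorphism. By symmetry,
$\ke v\cong\ke u'$.
\end{proof}

\section{The classification theorem}

\subsection{Statement}

\begin{theo}[Bondarko]\label{main}
I. Let $M$ be a $\car$-module. There is a local group scheme $S/\ol$ with
$M\cong C(S)$ if and only if the following hold.

1. The $\ol$-module $M/\bv M$ has finite length.

2. $\bv$ is injective on $M$.

3. $\bigcap_n\bv^nM=0$.

4. $\cl_M(\lan\pi\ra M)=M$.

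II. For a local group scheme $S$, the least dimension of a finite height
formal group into which $S$ embeds is $\dim(C(S)/\bv C(S))$.

III. Let $r\ge1$. There is an $m$-dimensional finite height formal group
$G$ with $M\cong C(\ke[p^r]_G)$ if and only if $M$ satisfies 1--4,
$p^rM=0$, and $M/\bv M\cong(\ol/p^r\ol)^m$.
\end{theo}

\subsection{Necessity of the conditions}

Let $M=\cok C(u)$ for an isogeny $u:F\to G$. Conditions 1--3 follow from
subsection \ref{oort}.

Let $N\subset M$ be closed and contain $\lan\pi\ra M$. The module
$M'=M/N$ is reduced by Lemma \ref{clo}, and is killed by $\lan a\ra$ for
all $a\in\pi\ol$. Since $\bigcap_n\bv^nM'=0$, it is killed by every
series $\sum\bv^r\lan a_{rs}\ra\bff^s$ with all $a_{rs}\in\pi\ol$. These
series form the kernel of the surjection $\car\to\car(k)$. Hence
$M'=C(\Gamma)$ for a formal group $\Gamma$ over $k$.

By part 3 of Theorem \ref{cart}, the surjection $C(G)\to M'$ induces a
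surjection $C(G_k)\to C(\Gamma)$. The corresponding homomorphism
$q:G_k\to\Gamma$ satisfies $q\circ u_k=0$. But the isogeny $u_k$ is
injective on coordinate rings, so $q=0$. Therefore $M'=0$, which is
condition 4.

\subsection{Sufficiency: construction of an isogeny}\label{constr}

From now on $M$ satisfies conditions 1--4. We use condition 4 only
through the following lemma.

\begin{lem}\label{tors}
The module $M_\kappa=\car(\kappa)\otimes_{\car}M$ is $\bv$-torsion.
\end{lem}

\begin{proof}
Let $M'$ be the quotient of $M_\kappa$ by the submodule of elements
killed by a power of $\bv$. Then $\bv$ is injective on $M'$, so the
kernel of the natural map $M\to M'$ is closed. This kernel contains
$\lan\pi\ra M$, since $\lan\pi\ra$ maps to $0$ in $\car(\kappa)$. By
condition 4 the map is zero. Its image generates $M'$ over
$\car(\kappa)$, so $M'=0$.
\end{proof}

Put $m=\dim TM$ and choose $x_1,\dots,x_m\in M$ whose classes generate
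$TM$. Define $h:\car^m\to M$ by $h(e_i)=x_i$. By Lemma \ref{gen} we have
$h(\Lambda^m)=M$. So there are families
$\alpha=(\alpha_1,\dots,\alpha_m)$ such that
$$\alpha_i\in\Lambda^m,\qquad h(\alpha_i)=\bff x_i\qquad(1\le i\le m).$$
We call such a family \emph{admissible}. By Theorem \ref{cart} it defines
an $m$-dimensional formal group $G_\alpha$ with
$$C(G_\alpha)=\car^m\Big/\sum_i\car(\bff e_i-\alpha_i),$$
and $h$ induces a surjection $C(G_\alpha)\to M$.

The kernel of this surjection is closed by condition 2. Its tangent space
is $\ke(\ol^m\to TM)$, which has rank $m$ by condition 1. So the kernel
is $C(F_\alpha)$ for an $m$-dimensional formal group $F_\alpha$. We
obtain a homomorphism $u_\alpha:F_\alpha\to G_\alpha$ and an exact
sequence
\begin{equation}\label{res}
0\to C(F_\alpha)\to C(G_\alpha)\to M\to0 .
\end{equation}
Tensoring with $\car(\kappa)$ shows that
$\cok C((u_\alpha)_\kappa)=M_\kappa$. By Lemmas \ref{tors} and
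\ref{isog}, \emph{$u_\alpha$ is an isogeny for every admissible
$\alpha$}.

\subsection{Making the height finite}

\begin{pr}\label{height}
There is an admissible family $\beta$ such that $G_\beta$ and $F_\beta$
have finite height.
\end{pr}

\begin{proof}
By (\ref{perf}), $\bff\car(\kappa)$ is a two-sided ideal. It consists of
the series with $a_{r0}=0$ for all $r$. The quotient $D$ of
$\car(\kappa)$ by this ideal is thus the twisted power series ring
$\kappa[[\bv]]$, with $a\bv=\bv a^p$. Inverting $\bv$ gives the skew
field $\Omega=\kappa((\bv))$. We denote the natural map
$\car^m\to D^m\subset\Omega^m$ by a bar, and regard $\Omega^m$ as a left
vector space. Since $\bv$ is invertible in $\Omega$, Lemma \ref{tors}
gives
\begin{equation}\label{van}
\Omega\otimes_{\car}M=\Omega\otimes_{\car(\kappa)}M_\kappa=0 .
\end{equation}

Take any admissible $\alpha$. By Lemma \ref{gen}, the submodule
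$C(F_\alpha)\subset C(G_\alpha)$ has $m$ generators, and they are the
classes of some $\nu_1,\dots,\nu_m\in\Lambda^m$. By (\ref{res}), $\ke h$
is generated by the elements $\bff e_i-\alpha_i$ and $\nu_j$. As $\bff$
maps to $0$ in $\Omega$, equality (\ref{van}) says that the vectors
$\bar\alpha_i$ and $\bar\nu_j$ together span $\Omega^m$.

Choose $I\subset\{1,\dots,m\}$ such that $(\bar\alpha_i)_{i\in I}$ is a
basis of the span of all the $\bar\alpha_i$. Number the $\nu_j$ so that
$(\bar\nu_i)_{i\notin I}$ completes it to a basis of $\Omega^m$. Put
$$\beta_i=\alpha_i\quad(i\in I),\qquad
\beta_i=\alpha_i+\nu_i\quad(i\notin I).$$
The family $\beta$ is admissible, because $\Lambda$ is an additive group
and $h(\nu_i)=0$. The span of the $\bar\beta_i$ contains $\bar\alpha_i$
for $i\in I$, hence all the $\bar\alpha_i$, hence $\bar\nu_i$ for
$i\notin I$. So it is the whole of $\Omega^m$.

Let $P=C((G_\beta)_\kappa)$. By part 3 of Theorem \ref{cart},
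$$P/\bff P=D\otimes_{\car}C(G_\beta)=D^m\Big/\sum_iD\bar\beta_i .$$
This module is $\bv$-torsion: any $y\in D^m$ equals
$\sum\omega_i\bar\beta_i$ with $\omega_i\in\Omega$, and
$\bv^n\omega_i\in D$ for large $n$. Since $p=\bv\bff$ on $P$, the module
$P/pP$ is $\bv$-torsion too. Lemma \ref{isog}, applied to $[p]$, shows
that $G_\beta$ has finite height.

Finally, $u_\beta\circ[p]_{F_\beta}=[p]_{G_\beta}\circ u_\beta$ has
finite kernel over $\kappa$. Hence so does $[p]_{F_\beta}$.
\end{proof}

\subsection{Conclusion of parts I and II}

By (\ref{res}) and Proposition \ref{height}, $M\cong C(\ke u_\beta)$.
This proves part I.

Now let $S=\ke u$ be a given local group scheme, where $u$ is an isogeny
of finite height formal groups. Apply the construction to $M=C(S)$.
Proposition \ref{scha} gives $S\cong\ke u_\beta$. So $S$ embeds into the
finite height formal group $F_\beta$, of dimension $m=\dim TM$.

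On the other hand, $\lie u_k$ is a map between vector spaces of equal
dimension, so (\ref{tan}) gives
\begin{equation}\label{dim}
m=\dim_k\cok(\lie u_k)=\dim_k\ke(\lie u_k)=\dim_k\lie S_k .
\end{equation}
If $S$ embeds into a formal group $H$, then $\lie S_k\subset\lie H_k$,
and so $\dim H\ge m$. This proves part II.

\subsection{Proof of part III}

If $G$ has finite height and dimension $m$, then
$C(\ke[p^r]_G)=C(G)/p^rC(G)$. This module satisfies 1--4 by part I, is
killed by $p^r$, and has tangent space $(\ol/p^r\ol)^m$ by (\ref{tan}).

Conversely, let $M$ satisfy the conditions of part III. Take the
$m$-dimensional finite height group $G=G_\beta$, and let $N$ be the
kernel of $C(G)\to M$. Since $p^rM=0$, we have $p^rC(G)\subset N$. The
submodule $TN\subset\ol^m$ contains $p^r\ol^m$ and has quotient
$TM\cong(\ol/p^r\ol)^m$, so $TN=p^r\ol^m$ by comparing lengths. Thus the
classes of the elements $p^re_i\in N$ generate $TN$. By Lemma \ref{gen}
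these elements generate $N$. Hence $N=p^rC(G)$ and
$M\cong C(\ke[p^r]_G)$. \qed

\section{Tangent spaces}

\subsection{Parts II and III in terms of the coordinate ring}

Let $S=\ke u$ be a local group scheme, where $u:F\to G$ is an isogeny of
finite height formal groups. Let $J$ be the augmentation ideal of $S$,
and put $TS=\homm_\ol(J/J^2,L/\ol)$. The module $J/J^2$ is the cokernel
of the transpose of $\lie u$, so $TS\cong TC(S)$ by (\ref{tan}). We
recover \cite[Theorem 3.2.1]{B}.

\begin{coro}
I. The least dimension of a finite height formal group containing $S$
equals $\dim J/J^2$, which is the least number of generators of the
coordinate ring of $S$ over $\ol$.

II. Let $r\ge1$. Then $S\cong\ke[p^r]_H$ for some $m$-dimensional finite
height formal group $H$ if and only if $p^rS=0$ and
$TS\cong(\ol/p^r\ol)^m$.
\end{coro}

\begin{proof}
Part I follows from part II of Theorem \ref{main}, formula (\ref{dim}),
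and Nakayama's lemma.

In part II the conditions are clearly necessary. If they hold, then
$[p^r]_F=w\circ u$ for some $w:G\to F$, because $G=F/S$. Then
$u\circ w=[p^r]_G$, so $p^rC(S)=0$. Now apply part III of Theorem
\ref{main} and Proposition \ref{scha}.
\end{proof}

\end{document}
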